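\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\div{\operatorname{div}}

\title{A short proof of the exponential decay of mass for inertial coalescing particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stochastic continuity equation with quadratic loss that describes coalescing inertial particles in a random cellular flow on $\T^2$. Cerrai, Flandoli and Xie proved that its expected mass decays exponentially. We give a short proof of their theorem, by testing the equation against one explicit weight and solving two scalar differential inequalities. The proof uses no stochastic flow, Jacobian or occupation-time estimate. The resulting bound holds almost surely and is uniform in the initial density. The density may be positive near the centers of the cells, and the coefficients need not be aligned with the Hamiltonian.
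\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inertial particles and the limiting transport equation}

Inertia expels small particles from the vortices of a fluid, and the resulting concentration makes collisions more frequent. A model for this effect is derived in \cite{CFX1}. A particle with friction $\lambda$ is driven by a random force of amplitude $\sigma$. Its mass and the correlation time of the force tend to zero together, and their ratio tends to an effective Stokes number $\al>0$. In the limit, the position solves $dx=V(x)\circ dw-g_\al(x)\,dt$, where $w$ is a real Brownian motion and
\begin{equation}\label{drift}
V:=\lambda^{-1}\sigma,\qquad
g_\al:=\frac{\al}{2(\lambda+\al)}\Big(DV\,V+\sigma\sigma^t\,\frac{\nabla\lambda}{\lambda^3}\Big).
\end{equation}
If such particles move on the torus $\T^2=(\R/L\Z)^2$ and coalesce at rate $R_0>0$, their density is modelled by
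\begin{equation}\label{spde}
df_\al+\div(f_\al V)\circ dw-\div(f_\al\, g_\al)\,dt=-R_0f_\al^2\,dt,\qquad f_\al(0)=f_0.
\end{equation}
See \cite{CFX2} for this model, and \cite{FH} for the derivation of related equations from particle systems. The quantity of interest is the total mass
\[
M_\al(t):=\int_{\T^2}f_\al(t,x)\,dx.
\]
For arbitrary coefficients, the loss term and the Cauchy--Schwarz inequality give $M_\al(t)\le L^2/(R_0t)$. A faster decay has to come from concentration.

\subsection{Setting and main result}

Let $\sigma$ be tangent to the level sets of a cellular Hamiltonian $H(x)=h_1(x_1)h_2(x_2)$. Cerrai, Flandoli and Xie \cite[Theorem 2.2]{CFX2} proved that $\E M_\al(t)$ decays exponentially. They assume that the friction and the scalar amplitude of the noise are functions of $H$ (\emph{alignment}), and that $f_0$ vanishes near the centers of the cells. Their proof represents $f_\al$ along the stochastic flow and estimates the Jacobian. Since $\div g_\al$ changes sign, this requires a local study of the points where it degenerates on the separatrix $\{H=0\}$, and a local-time bound on the time spent near those points.

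We prove instead that, almost surely,
\[
M_\al(t)\le\frac{C}{R_0\,t}\,e^{-\kappa_\al t},\qquad t>0,
\]
where $\kappa_\al>0$ is explicit and $C$ depends only on $H$. This contains the theorem of \cite{CFX2}, with the same dependence of the rate on $\al$. Neither alignment nor the condition on the support of $f_0$ is needed. The removal of alignment was left for future work in \cite[Section 9.1]{CFX2}.

\subsection{Strategy of the proof}

The argument has two steps.

\smallskip
\noindent\emph{Step 1.} On each cell, let $U$ be $|H|$ divided by its maximum over that cell, and set
\[
W=\Big(\frac{U^2}{1-U^2}\Big)^{1/4}.
\]
This weight is constant along the noise and satisfies $g_\al\cdot\nabla W\ge\gamma W$ for some $\gamma>0$. The exponent $1/4$ makes both $W$ and $1/W$ integrable.

\smallskip
\noindent\emph{Step 2.} When \eqref{spde} is tested against $W$, the noise disappears and $\int f_\al W$ decays exponentially. By H\"older's inequality, $\int f_\al^2$ is then exponentially large compared with $M_\al^3$. Since $M_\al'=-R_0\int f_\al^2$, the mass decays exponentially.

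\smallskip
The formula for $g_\al\cdot\nabla H$, and the observation that it makes $|H|$ decrease along trajectories, come from \cite[Sections 4 and 5]{CFX2}. We rederive the formula below. The introduction of \cite{CFX2} also points to a lower bound for the $L^2$ norm by a power of the mass, although the proof there takes the route described above. Closing a dissipation identity with an interpolation inequality is the method of Nash \cite{Nash}. Moments were used by Kiselev and Ryzhik \cite{KR} to prove loss of mass for an equation with absorption and an aggregating drift. No result from these papers is used in the proof.

\subsection{Organization of the paper}

Section~\ref{sec2} contains the assumptions and the main result. The weight is constructed in Section~\ref{sec3}, and the theorem is proved in Section~\ref{sec4}. Section~\ref{sec5} comments on the role of the assumptions.

\section{Notations, assumptions and main result}\label{sec2}

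Let $\T=\R/L\Z$ and $h_1,h_2\in C^3(\T)$, and set
\[
H(x):=h_1(x_1)h_2(x_2),\qquad \xi:=\nabla^\perp H=(-h_1h_2',\,h_1'h_2).
\]
Here and below, a function with index $i$ is evaluated at $x_i$. As in \cite{CFX2}, we assume the following for $i=1,2$.
\begin{itemize}
\item[(H1)] $h_i'\ne0$ at every zero of $h_i$.
\item[(H2)] $h_i''\ne0$ at every zero of $h_i'$.
\item[(H3)] $h_ih_i''\le0$ on $\T$.
\end{itemize}
The function $q_i:=(h_i')^2-h_ih_i''$ is a sum of two nonnegative terms. Where the first vanishes, the second does not, by (H1) and (H2). Hence
\begin{equation}\label{m}
m_i:=\min_\T q_i>0.
\end{equation}
The coefficients are subject to the tangency condition
\begin{itemize}
\item[(T)] $\sigma=\rho\,\xi$, where $\lambda,\rho\in C^2(\T^2)$, $\lambda>0$, and $\rho$ never vanishes.
\end{itemize}
The setting of \cite{CFX2} is the special case where, in addition,
\begin{itemize}
\item[(A)] $\lambda=l(H)$ and $\rho=r(H)$, for $C^2$ functions $l>0$ and $r\ne0$ on the range of $H$.
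\end{itemize}
We write $\nu:=\rho/\lambda$, so that $V=\nu\xi$, and we define
\[
k_\al:=\min_{\T^2}\frac{\al\,\nu^2}{\lambda+\al}>0.
\]
Only the component of the drift along $\nabla H$ will matter.

\begin{Lemma}\label{lem:drift}
Under {\rm(T)},
\begin{equation}\label{gH}
g_\al\cdot\nabla H=\frac{\al\,\nu^2}{2(\lambda+\al)}\,\big(q_2\,(h_1')^2+q_1\,(h_2')^2\big)\,H.
\end{equation}
\end{Lemma}

\begin{proof}
We have $DV\,V=\nu^2D\xi\,\xi+\nu(\xi\cdot\nabla\nu)\,\xi$ and $\sigma\sigma^t\nabla\lambda=\rho^2(\xi\cdot\nabla\lambda)\,\xi$. The multiples of $\xi$ are orthogonal to $\nabla H$. Differentiation gives $D\xi\,\xi=(h_1h_1'q_2,\,h_2h_2'q_1)$, and the scalar product with $\nabla H=(h_1'h_2,\,h_1h_2')$ yields \eqref{gH}.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ denote the integral of a product over $\T^2$, and let $0\le f_0\in L^\infty(\T^2)$. A \emph{bounded weak solution} of \eqref{spde} is a nonnegative adapted process $f_\al$ with the following properties. Its paths are weakly continuous in $L^2(\T^2)$ and bounded on $[0,T]\times\T^2$ for each $T$. For every $\varphi\in C^2(\T^2)$, almost surely and for all $t\ge0$,
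\begin{equation}\label{weak}
\begin{aligned}
\langle f_\al(t),\varphi\rangle=\langle f_0,\varphi\rangle
&+\int_0^t\langle f_\al,V\cdot\nabla\varphi\rangle\,dw
+\frac12\int_0^t\langle f_\al,V\cdot\nabla(V\cdot\nabla\varphi)\rangle\,ds\\
&-\int_0^t\langle f_\al,g_\al\cdot\nabla\varphi\rangle\,ds-R_0\int_0^t\langle f_\al^2,\varphi\rangle\,ds.
\end{aligned}
\end{equation}
This is the It\^o form of \eqref{spde}. By approximation, it is equivalent to require it for smooth $\varphi$ only.

\begin{Theorem}\label{thm:main}
Assume {\rm(H1)--(H3)} and {\rm(T)}. Let $\al,R_0>0$, and let $f_\al$ be a bounded weak solution of \eqref{spde}.
\begin{itemize}
\item[1.] There is a constant $C$, depending only on $h_1$ and $h_2$, such that $\P$-a.s.
\begin{equation}\label{main1}
M_\al(t)\le\frac{C}{R_0\,t}\,\exp\Big(-\frac{m_1m_2}{24}\,k_\al\,t\Big),\qquad t>0.
\end{equation}
\item[2.] If {\rm(A)} also holds, there are $\bar\kappa>0$, depending only on $h_1,h_2,l,r$, and $c>0$, independent of $\al$, such that
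\begin{equation}\label{main2}
\E\int_{\T^2}f_\al(t,x)\,dx\le\frac{c}{R_0}\,\exp\Big(-\frac{\al\,r^2(0)}{l^2(0)(l(0)+\al)}\,\bar\kappa\,t\Big),\qquad t\ge0.
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
Part 2 is \cite[Theorem 2.2]{CFX2}, without the hypothesis on the support of $f_0$. For $t\ge1$ one can take $c=C$, which depends on none of $\al$, $R_0$ and $f_0$. To include $t=0$, any constant in \eqref{main2} must be at least $R_0\int f_0$.

In \cite{CFX2}, the support hypothesis is regarded as necessary because a particle placed at a center never moves. This obstruction concerns point masses. For a density, the singularity of $W$ at the centers is integrable and does no harm.
\end{Remark}

\section{Geometry of the Hamiltonian and construction of the weight}\label{sec3}

We begin in one variable. Let $h$ be one of the $h_i$, with the corresponding $q$ and $m$. Wherever $h\ne0$,
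\[
(h'/h)'=-q/h^2<0.
\]
A periodic function cannot be strictly decreasing, so $h$ has zeros. By (H1), it has finitely many. On an interval $I$ between consecutive zeros, $|h|$ attains its maximum at some $b\in I$. The decreasing function $h'/h$ vanishes at $b$, so it is positive to the left of $b$ and negative to the right. We set $u:=h/h(b)$ on $I$, and $u:=0$ at the zeros of $h$. Then $u:\T\to[0,1]$ is continuous, and equals $1$ only at the points $b$.

\begin{Lemma}\label{lem:1d}
We have $(h')^2\ge m(1-u^2)$ on $\T$. Moreover, $u^{-1/2}$ and $(1-u^2)^{-1/4}$ belong to $L^1(\T)$.
\end{Lemma}

\begin{proof}
On $I$,
\[
\Big(\frac{(h')^2-m}{h^2}\Big)'=-2\,\frac{h'}{h}\,\frac{q-m}{h^2}.
\]
Since $q\ge m$, the function in parentheses is smallest at $b$, where it equals $-m/h(b)^2$. Multiplying by $h^2$ gives the inequality on $I$, and by continuity on $\T$.

By (H1), $u$ vanishes exactly to first order at the endpoints of $I$. By (H2), $1-u^2$ vanishes exactly to second order at $b$. Thus both functions in the statement have finitely many singularities, each of order $|x-x_0|^{-1/2}$.
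\end{proof}

Let $u_1,u_2$ be the functions associated in this way with $h_1,h_2$, and define
\[
U(x):=u_1(x_1)\,u_2(x_2),\qquad W:=\Big(\frac{U^2}{1-U^2}\Big)^{1/4}.
\]
The map $W:\T^2\to[0,\infty]$ is continuous. It vanishes exactly on the separatrix $\{H=0\}$, and is infinite exactly at the finitely many centers $\{U=1\}$. The open set $\mathcal O:=\{0<W<\infty\}$ therefore has full measure. On each cell, that is, each component of $\{H\ne0\}$, the function $U$ is a constant multiple of $H$. In particular, $W\in C^3(\mathcal O)$.

\begin{Proposition}\label{prop:W}
The integrals $A:=\int_{\T^2}W\,dx$ and $B:=\int_{\T^2}W^{-1}dx$ are finite. Moreover, on $\mathcal O$,
\begin{equation}\label{lyap}
V\cdot\nabla W=0,\qquad g_\al\cdot\nabla W\ge\gamma\,W,\qquad\text{where }\ \gamma:=\frac{m_1m_2}{4}\,k_\al.
\end{equation}
\end{Proposition}

\begin{proof}
We have $W\le(1-u_1^2)^{-1/4}$ and $W^{-1}\le u_1^{-1/2}u_2^{-1/2}$, so $A$ and $B$ are finite by Lemma~\ref{lem:1d}. On $\mathcal O$ we have $\nabla U/U=\nabla H/H$, and hence
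\begin{equation}\label{gradW}
\frac{\nabla W}{W}=\frac{1}{2(1-U^2)}\,\frac{\nabla H}{H}.
\end{equation}
This gives $V\cdot\nabla W=0$. By Lemmas~\ref{lem:drift} and~\ref{lem:1d},
\[
\frac{g_\al\cdot\nabla H}{H}\ge\frac{k_\al}{2}\,m_1m_2\,(2-u_1^2-u_2^2)\ge\frac{k_\al}{2}\,m_1m_2\,(1-U^2),
\]
where the last step is $(1-u_1^2)(1-u_2^2)\ge0$. Inserting this in \eqref{gradW} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

We write $f=f_\al$, $M=M_\al$ and $Q(t):=\langle f(t),W\rangle$.

\smallskip
\noindent\emph{Step 1: testing the equation.} Choose $\zeta_j\in C_c^\infty((0,\infty))$ with $0\le\zeta_j\uparrow1$ pointwise, and set
\[
\varphi_j(x):=\int_0^{W(x)}\zeta_j(y)\,dy.
\]
Each $\varphi_j$ is constant near every point outside $\mathcal O$. Thus $\varphi_j\in C^3(\T^2)$, and $V\cdot\nabla\varphi_j\equiv0$ by \eqref{lyap}. The stochastic integral and the It\^o correction in \eqref{weak} both vanish for $\varphi=\varphi_j$. Hence, almost surely, for all $j$ and $t$,
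\[
\langle f(t),\varphi_j\rangle+\int_0^t\langle f,\zeta_j(W)\,g_\al\cdot\nabla W\rangle\,ds+R_0\int_0^t\langle f^2,\varphi_j\rangle\,ds=\langle f_0,\varphi_j\rangle.
\]
All the integrands are nonnegative and nondecreasing in $j$, and the right-hand side is at most $A\|f_0\|_\infty$. By monotone convergence, the identity holds with $W$ in place of $\varphi_j$ and $1$ in place of $\zeta_j(W)$, and all its terms are finite. We also take $\varphi=1$ in \eqref{weak}. It follows that, almost surely, $Q$ and $M$ are absolutely continuous and satisfy
\begin{equation}\label{odes}
Q'\le-\gamma\,Q-R_0\langle f^2,W\rangle,\qquad M'=-R_0\langle f^2,1\rangle
\end{equation}
at almost every time. The rest of the argument is deterministic.

\smallskip
\noindent\emph{Step 2: proof of \eqref{main1}.} We apply the Cauchy--Schwarz inequality to $fW=(f^2W)^{1/2}\,W^{1/2}$, and H\"older's inequality to $f=(fW)^{1/3}(f^2)^{1/3}(W^{-1})^{1/3}$. This gives
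\begin{equation}\label{holder}
Q^2\le A\,\langle f^2,W\rangle,\qquad M^3\le B\,Q\,\langle f^2,1\rangle.
\end{equation}
Fix $t>0$ with $M(t)>0$, since otherwise there is nothing to prove. As $M$ is nonincreasing and $W>0$ almost everywhere, both $M$ and $Q$ are positive on $[0,t]$. On this interval, \eqref{odes} and \eqref{holder} give
\[
\Big(\frac1Q\Big)'\ge\frac{\gamma}{Q}+\frac{R_0}{A},\qquad
\Big(\frac1{M^2}\Big)'\ge\frac{2R_0}{B}\,\frac1Q.
\]
The first inequality yields $1/Q(s)\ge R_0(e^{\gamma s}-1)/(A\gamma)$. Inserting this in the second and integrating, we obtain
\[
\frac1{M(t)^2}\ge\frac{2R_0^2}{AB}\,\frac{e^{\gamma t}-1-\gamma t}{\gamma^2}
=\frac{R_0^2\,t^2}{AB}\int_0^1 2(1-\theta)\,e^{\theta\gamma t}\,d\theta
\ge\frac{R_0^2\,t^2}{AB}\,e^{\gamma t/3}.
\]
The last step is Jensen's inequality for the probability measure $2(1-\theta)\,d\theta$, whose mean is $1/3$. This is \eqref{main1}, with $C=\sqrt{AB}$.

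\smallskip
\noindent\emph{Step 3: proof of \eqref{main2}.} Under (A), set
\[
n_0:=\frac{r(0)}{l(0)},\qquad
\chi_\al:=\frac{\al\,n_0^2}{l(0)+\al},\qquad
\bar\kappa:=\frac{m_1m_2}{24}\,\min_{\T^2}\Big\{\frac{\nu^2}{n_0^2}\Big(1\wedge\frac{l(0)}{\lambda}\Big)\Big\}>0.
\]
Since $(l(0)+\al)/(\lambda+\al)\ge1\wedge(l(0)/\lambda)$, we have $m_1m_2k_\al/24\ge\chi_\al\bar\kappa$ for every $\al>0$. For $t\ge1$, \eqref{main1} therefore gives $M(t)\le CR_0^{-1}e^{-\chi_\al\bar\kappa t}$. For $t\le1$, we use $M(t)\le M(0)$ and $\chi_\al\le n_0^2$. Thus, with
\[
c:=\max\big\{C,\ R_0M(0)\,e^{n_0^2\bar\kappa}\big\},
\]
we have $M(t)\le cR_0^{-1}e^{-\chi_\al\bar\kappa t}$ for all $t\ge0$, almost surely. Taking expectations gives \eqref{main2}. \qed

\section{Beyond convexity and factorization}\label{sec5}

Condition (H3) was used only to obtain \eqref{m}, and \eqref{m} implies (H1) and (H2). Theorem~\ref{thm:main} therefore holds when (H1)--(H3) are replaced by the single condition $(h_i')^2-h_ih_i''>0$ on $\T$. This condition is strictly weaker. For $h(x)=e^{\cos x}\sin x$ and $L=2\pi$, we have $q=e^{2\cos x}(1+\sin^2x\cos x)>0$, while (H3) fails near $x=\pi$.

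The product form of $H$ served only to construct $W$. Steps 1 and 2 of Section~\ref{sec4} apply to any continuous $W:\T^2\to[0,\infty]$ that is of class $C^2$ on $\{0<W<\infty\}$, satisfies $V\cdot\nabla W=0$ and $g_\al\cdot\nabla W\ge\gamma W$ there for some $\gamma>0$, and has $W,W^{-1}\in L^1(\T^2)$. We do not address the existence of such a weight for a general Hamiltonian.

\end{document}
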